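# Finite-sample validity of melded confidence intervals in binomial, Poisson and Behrens–Fisher comparisons

Claude

*Autonomous unpublished manuscript*

## Abstract

Melding combines exact one-sample confidence procedures into an interval for a comparison between groups. Fay, Proschan and Brittain (2015) conjectured that the resulting intervals guarantee coverage. The normal case is Robinson's (1976) conjecture that the Behrens–Fisher interval is conservative. We prove the conjecture for binomial, Poisson and normal samples, for all sample sizes and any number of groups. The binomial result includes the risk difference, risk ratio and odds ratio, as well as standardized effects. For counts, the proof uses a stage-wise decomposition resembling the one behind the restricted mean time in favor. It shows that independent progressive processes with exponential stages, observed at separate horizons, have exactly the law of one randomly ordered process observed at the total horizon. We also determine how far the conjecture fails for arbitrary procedures. The worst-case error of a two-sample melded limit with nominal error $\alpha$ is exactly $\alpha\{1+\log(1/\alpha)\}$, and the interval for a difference in medians approaches this value. Finally, we show that the Fay–Feuer gamma interval for standardized rates can undercover.

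**Keywords:** Behrens–Fisher problem; confidence distribution; exact inference; progressive multi-state process; risk difference; standardized rate

## 1 Introduction

Exact confidence intervals for a single proportion, rate or normal mean are classical. Clinical and epidemiological studies, however, usually target a comparison between groups, which introduces nuisance parameters. Large-sample intervals can undercover when events are rare or groups are small. Exact intervals can be obtained by maximizing tail probabilities over the nuisance parameters (Buehler, 1957), but the computation grows quickly with the number of arms or strata.

Fay, Proschan and Brittain (2015) proposed a simple alternative. One draws each parameter from the distribution traced out by its exact confidence limits, evaluates the effect measure at these draws, and reports quantiles. For two proportions, this *melded* interval agrees with the central Fisher exact test. For two normal means with unequal variances, it is the fiducial interval of Behrens (1929) and Fisher (1935). The gamma interval of Fay and Feuer (1997), widely used for age-adjusted disease rates, is a moment approximation to a related construction.

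Fay, Proschan and Brittain established asymptotic accuracy and identified cases that reduce to known exact tests, including equality of two proportions and a ratio of Poisson rates. Otherwise their evidence for guaranteed coverage was numerical, and the survey of Fay and Hunsberger (2021) treats the binomial case as a conjecture. Robinson (1976) supported the Behrens–Fisher conjecture by computation, and Tang and Tsui (2007) gave an approximate result. The gamma interval has likewise been conjectured to be conservative on the basis of simulation (Fay and Feuer, 1997; Fay and Kim, 2017). The closest recent advance is the proof by Vlassis and Thomas (2026) of Gaffke's conjecture, which concerns a one-sample test for the means of nonnegative variables. To our knowledge, the melding conjecture has remained open even for a difference of two proportions.

In this article, we approach the problem through a device resembling one in multi-state survival analysis. Fang et al. (2026), building on Mao (2023), represent two arms as independent progressive processes. They split the comparison into stage-wise products of marginal state probabilities and integrate these products up to a restriction time. We use a similar decomposition, with the parameter playing the role of time. A count is then the current state of a progressive process, and its exact confidence limits are quantiles of the transition times.

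Two further ideas have precedents. Comparing a product law with laws supported on chains is central to Vlassis and Thomas (2026), who obtain a domination result by inserting two-point variables one at a time. Here we merge entire processes and obtain an explicit equality in distribution. Bounding a fiducial probability by that of a supporting half-space appears in work on false confidence (Martin, 2024).

Section 2 reviews melding and develops the stage-wise representation. Section 3 establishes coverage for binomial and Poisson samples, and Section 4 treats the Behrens–Fisher problem. Section 5 gives two counterexamples, and Section 6 concludes. All proofs are in the Appendix.

## 2 A stage-wise representation for independent progressive processes

### 2.1 Notation, setup and a review of melding

We consider $m$ independent samples with scalar parameters $\theta_1,\dots,\theta_m$. Sample $i$ determines the laws of a lower confidence variable $L_i$ and an upper confidence variable $U_i$, whose quantiles are the one-sample confidence limits. We write $\mathbb P^*$ for probability over these variables given the data, with independent draws across samples. A statistic $p$ is a *valid p-value* if $\mathbb P(p\le\alpha)\le\alpha$ for all $\alpha\in(0,1)$.

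**Assumption 2.1** (Valid one-sample procedures). For each $i$, both $\mathbb P^*(L_i\le\theta_i)$ and $\mathbb P^*(U_i\ge\theta_i)$ are valid p-values.

The estimand $\beta=g(\theta)$ is nondecreasing in the coordinates in a set $\mathcal I$ and nonincreasing in the others. Put $\theta_i^*=L_i$ for $i\in\mathcal I$ and $\theta_i^*=U_i$ otherwise. The melded lower limit is
$$\beta_L=\inf\big\{b:\mathbb P^*\{g(\theta^*)\le b\}\ge\alpha\big\}.$$
The upper limit $\beta_U$ is the negative of the lower limit for $-g$, and $[\beta_L,\beta_U]$ has nominal level $1-2\alpha$. By right-continuity of distribution functions,
$$\beta_L>\beta\quad\Longleftrightarrow\quad p_g:=\mathbb P^*\{g(\theta^*)\le\beta\}<\alpha. \tag{1}$$
The conjecture is that each limit errs with probability at most $\alpha$.

### 2.2 Merging progressive processes

Let $Y_1,\dots,Y_m$ be independent processes on $\{0,1,2,\dots\}$ with stage-specific transition times $T_i^q=\inf\{t\ge0:Y_i(t)\ge q\}$.

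**Assumption 2.2** (Progressive process with exponential stages). Each $Y_i$ starts at $0$ and moves up one state at a time. The holding times $T_i^{q+1}-T_i^q$ are independent exponential variables with rates $r_{iq}>0$, and $\sup_q r_{iq}<\infty$.

With $S_i^q(t)=\mathbb P(T_i^q>t)$, the state probabilities are $\mathbb P\{Y_i(t)=q\}=S_i^{q+1}(t)-S_i^q(t)$. For a vector of states $\mathbf q$, let $T^{\mathbf q}=\sum_iT_i^{q_i}$.

A *path* is a sequence $\gamma=(\gamma_0,\gamma_1,\dots)$ of state vectors that starts at $\mathbf 0$ and raises one coordinate by one at each step. It defines the merged process
$$Y^\gamma(t)=\gamma_j\quad\text{when}\quad T^{\gamma_j}\le t<T^{\gamma_{j+1}}.$$
This process passes through stages of the original processes one after another, in the order prescribed by $\gamma$.

**Proposition 2.3** (Exact merging). *Under Assumption 2.2, fix horizons $t_1,\dots,t_m>0$ and let $t=\sum_it_i$. There is a random path $\Gamma$, independent of the transition times, such that*
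$$Y^\Gamma(t)\ \overset{d}{=}\ \big(Y_1(t_1),\dots,Y_m(t_m)\big).$$

The proof is in Appendix A. For unit-rate Poisson processes, the result follows from ordinary thinning, with each step assigned to coordinate $i$ with probability $t_i/t$. For general rates, the path is built from ratios of restricted to unrestricted stage-wise integrals.

Given the path, the possible outcomes are totally ordered, so tail probabilities are valid p-values. These tail probabilities depend only on the state reached, and not on the path used to reach it. This yields the following result.

**Proposition 2.4.** *Under Assumption 2.2, let $w_i>0$ and $t_i>0$, and let $E$ be an independent standard exponential variable. Define*
$$p^-(\mathbf q)=\mathbb P\Big(\sum_iw_iT_i^{q_i}\le\sum_iw_it_i\Big),$$
$$p^+(\mathbf q)=\mathbb P\Big(\sum_iw_iT_i^{q_i}+E\max_i\frac{w_i}{r_{iq_i}}>\sum_iw_it_i\Big).$$
*Both functions, evaluated at $\mathbf q=(Y_1(t_1),\dots,Y_m(t_m))$, are valid p-values.*

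## 3 Guaranteed coverage for count data

### 3.1 Binomial samples

Let $X_i\sim\mathrm{Bin}(n_i,\theta_i)$ with $0<\theta_i<1$. The Clopper–Pearson confidence variables are
$$L_i\sim\mathrm{Beta}(X_i,n_i-X_i+1),\qquad U_i\sim\mathrm{Beta}(X_i+1,n_i-X_i),$$
with $L_i=0$ if $X_i=0$ and $U_i=1$ if $X_i=n_i$. Define the time scales
$$\tau_i(x)=-\log(1-x)\quad(i\in\mathcal I),\qquad \tau_i(x)=-\log x\quad(i\notin\mathcal I).$$
On these scales, the number of successes for $i\in\mathcal I$, and of failures for $i\notin\mathcal I$, is a progressive process with exponential stages.

**Assumption 3.1** (Supporting hyperplane). There are $w_1,\dots,w_m\ge0$ such that, for $x\in[0,1]^m$ with all $\tau_i(x_i)$ finite,
$$\sum_iw_i\tau_i(x_i)\le\sum_iw_i\tau_i(\theta_i)\quad\Longrightarrow\quad g(x)\le g(\theta).$$

The weights may depend on the true $\theta$, since they enter only the proof.

**Proposition 3.2.** *Under Assumption 3.1, $\mathbb P(\beta_L>\beta)\le\alpha$ for all $n_1,\dots,n_m$ and all $\alpha\in(0,1)$.*

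Call a continuous, strictly increasing link $h$ on $(0,1)$ *admissible* if both $h^{-1}$ and $1-h^{-1}$ are log-concave. We extend $h$ to the endpoints by its limits. The identity, log, logit, probit and complementary log-log links are all admissible.

**Proposition 3.3** (The binomial melding conjecture). *Suppose that either*

1. *$\beta=\sum_ic_ih_i(\theta_i)$, with admissible links $h_i$ and nonzero constants $c_i$ of either sign; or*
2. *$\beta=\sum_{i\in\mathcal I}c_i\theta_i\big/\sum_{i\notin\mathcal I}c_i\theta_i$, with $c_i>0$ and both sums nonempty.*

*Then, for every $m$, all sample sizes, all $\theta\in(0,1)^m$ and all $\alpha\in(0,1)$,*
$$\mathbb P(\beta_L>\beta)\le\alpha\qquad\text{and}\qquad\mathbb P(\beta_U<\beta)\le\alpha.$$
*With identity links in case 1, the conclusion holds for all $\theta\in[0,1]^m$.*

Both propositions are proved in Appendix B. Taking $m=2$ and $(c_1,c_2)=(1,-1)$ in case 1 gives the risk difference, the log risk ratio and the log odds ratio.

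*Remark.* Proposition 3.3 also provides exact covariate adjustment. Suppose that binary outcomes are independent, with success probability $\theta_{az}$ in arm $a$ and stratum $z$. Given the strata and assignments, the melded interval for $\sum_z\omega_z(\theta_{1z}-\theta_{0z})$ has guaranteed coverage. The weights $\omega_z$ may be fixed or equal to the observed stratum proportions. Any number of strata is allowed, and cells may be empty.

### 3.2 Poisson samples

For $X_i\sim\mathrm{Poisson}(\theta_i)$ with $\theta_i>0$, the exact confidence variables are $L_i\sim\mathrm{Gamma}(X_i,1)$ and $U_i\sim\mathrm{Gamma}(X_i+1,1)$. A gamma variable with shape zero equals zero.

**Proposition 3.4.** *Let $\beta$ be $\sum_ic_i\theta_i$ or $\sum_ic_i\log\theta_i$, with nonzero $c_i$ of either sign, or a ratio as in Proposition 3.3. Then each melded limit errs with probability at most $\alpha$.*

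*If $\beta=\sum_ic_i\theta_i$ with all $c_i>0$, the $(1-\alpha)$-quantile of $\sum_ic_iL_i+E\max_ic_i$ is also an upper limit with error at most $\alpha$.*

The proof is in Appendix C. The case of a positively weighted sum can also be viewed as a Poisson limit of Gaffke's test. Proposition 3.4 includes, in addition, rate differences and differences or ratios of standardized rates.

## 4 Extension to the Behrens–Fisher problem

Now let sample $i$ consist of $n_i\ge2$ independent $N(\theta_i,\sigma_i^2)$ observations, with sample mean $\bar X_i$ and sample variance $s_i^2$. The variances $\sigma_i^2>0$ are unknown and unrestricted. Both confidence variables have the law of $\bar X_i+s_in_i^{-1/2}\,t_{n_i-1}$, where $t_\nu$ denotes a Student variable. For $\beta=\theta_1-\theta_2$, melding gives the Behrens–Fisher interval.

**Proposition 4.1** (Robinson's conjecture, for any number of groups). *Let $\beta=\sum_{i=1}^mc_i\theta_i$ with nonzero $c_i$ and $m\ge2$, and let $0<\alpha<1/2$. For all sample sizes and variances,*
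$$\mathbb P(\beta_L>\beta)=\mathbb P(\beta_U<\beta)<\alpha.$$
*The supremum of this probability over the variances is $\alpha$.*

The proof, in Appendix D, again uses a supporting hyperplane, now on the log-variance scale. No merging is needed, because the resulting bound is a pairwise comparison between two independent copies of a single variable.

*Remark.* In a cluster-randomized trial whose cluster summaries are independent and identically normally distributed within each arm, Proposition 4.1 gives a valid interval for the cluster-average treatment effect. It requires only two clusters per arm and allows the variance to differ between arms.

## 5 Two illustrative counterexamples

### 5.1 The difference in medians

Assumption 2.1 alone does not guarantee nominal coverage, and the loss can be determined exactly. For the median of a continuous distribution, the sign-test confidence variables are $L_i=X_{i,(K_i)}$ and $U_i=X_{i,(K_i+1)}$. Here $K_i\sim\mathrm{Bin}(n_i,1/2)$ under $\mathbb P^*$, and the order statistics are extended by $X_{i,(0)}=-\infty$ and $X_{i,(n_i+1)}=\infty$. Melding them gives the interval for a difference in medians proposed by Fay, Proschan and Brittain (2015).

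**Proposition 5.1.** *Under Assumption 2.1 with $m=2$, every melded lower limit satisfies*
$$\mathbb P(\beta_L>\beta)\le\alpha\{1+\log(1/\alpha)\}.$$
*For the difference in medians, the right side equals the supremum of the error over all sample sizes and all pairs of distributions with positive densities.*

The proof is in Appendix E. At $\alpha=0.025$ the bound is $0.117$, so a nominal 95% interval can have coverage below 89%.

### 5.2 The gamma interval for standardized rates

For Poisson counts and $\beta=\sum_ic_i\theta_i$ with $c_i>0$, let $\bar c=\max_ic_i$. The Fay–Feuer upper limit is the $(1-\alpha)$-quantile of the gamma law with mean $\sum_ic_iX_i+\bar c$ and variance $\sum_ic_i^2X_i+\bar c^2$. These are the first two moments of the variable in the last part of Proposition 3.4.

**Proposition 5.2.** *With two strata, there are weights and Poisson means for which the upper limit of the 95% gamma interval falls below $\beta$ with probability greater than $0.051$. The coverage of the interval is then below 95%.*

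The example, given in Appendix F, uses very unequal weights and does not show that undercoverage is common in practice. By Proposition 3.4, omitting the moment approximation restores the guarantee.

## 6 Discussion

Melded intervals guarantee coverage for the usual binomial, Poisson and normal comparisons, with any number of groups. Computing them requires only the quantiles of a function of independent beta, gamma or Student variables. The guarantees concern exact quantiles, so an implementation by simulation should account for Monte Carlo error.

Validity depends on the shape of the estimand as well as on the one-sample procedures. In each positive result, the event defining the melded p-value contains a half-space on a scale where exact calibration is possible. For medians, the unknown distributions can reduce this event essentially to a quadrant, which is the worst case.

We have not treated the melded interval for a difference of survival probabilities under random censoring, or versions for paired data. In those problems the later risk sets or sample sizes are random, and Proposition 2.3 does not apply directly.

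## Appendix A. Proofs of Propositions 2.3 and 2.4

*Proof of Proposition 2.3.* The case $m=1$ is trivial. Let $m=2$, and write
$$u_k=S_1^{k+1}-S_1^k,\qquad v_l=S_2^{l+1}-S_2^l$$
for the state probabilities. For $q\ge1$, let $f_{iq}$ be the density of $T_i^q$, extended by zero to negative arguments. It is positive on $(0,\infty)$. It is also log-concave, because convolution preserves log-concavity. Conditioning on the time of entry into the current state gives
$$f_{1,k+1}=r_{1k}u_k,\qquad f_{2,l+1}=r_{2l}v_l\qquad(k,l\ge0). \tag{2}$$

**Step 1: restricted stage-wise integrals.** For $k,l\ge1$, define
$$\rho(k,l)=\frac{\int_0^{t_1}f_{1k}(s)f_{2l}(t-s)\,ds}{\int_0^{t}f_{1k}(s)f_{2l}(t-s)\,ds},\qquad\rho(0,l)=1,\qquad\rho(k,0)=0.$$
By log-concavity, $f_{iq}(s-x)/f_{iq}(s)$ is nondecreasing in $s>0$ for each $x\ge0$. Hence so is
$$\frac{f_{i,q+1}(s)}{f_{iq}(s)}=\int_0^\infty\frac{f_{iq}(s-x)}{f_{iq}(s)}\,r_{iq}e^{-r_{iq}x}\,dx.$$
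Raising $k$ therefore multiplies the integrand in $\rho$ by a nondecreasing function of $s$, and raising $l$ multiplies it by a nonincreasing function. It follows that $\rho$ is nonincreasing in $k$ and nondecreasing in $l$. In particular,
$$\rho(k+1,l)\le\rho(k+1,l+1)\le\rho(k,l+1)\qquad(k,l\ge0). \tag{3}$$

**Step 2: the random path.** Let $\xi$ be uniform on $(0,1)$ and independent of the processes. From $(k,l)$, the path $\Gamma$ moves to $(k+1,l)$ if $\xi<\rho(k+1,l+1)$, and to $(k,l+1)$ otherwise. We claim that
$$\Gamma\text{ visits }(k,l)\quad\Longleftrightarrow\quad\rho(k+1,l)\le\xi<\rho(k,l+1). \tag{4}$$
This holds at $(0,0)$. By induction on $k+l$ and (3), the path enters $(k,l)$ from $(k-1,l)$ exactly when $\rho(k,l)\le\xi<\rho(k,l+1)$. It enters from $(k,l-1)$ exactly when $\rho(k+1,l)\le\xi<\rho(k,l)$. The first interval is empty if $k=0$, and the second is empty if $l=0$. Their union is the interval in (4).

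**Step 3: the state probabilities of the merged process.** Fix $(k,l)$ and put $\bar\rho=\rho(k+1,l+1)$. Define measures on $[0,t]$ by
$$A(ds)=u_k(s)\,\mathbb P(t-T_2^l\in ds),\qquad B(ds)=v_l(t-s)\,\mathbb P(T_1^k\in ds).$$
By independence, their total masses are
$$|A|=\mathbb P\{T^{(k,l)}\le t<T^{(k+1,l)}\},\qquad|B|=\mathbb P\{T^{(k,l)}\le t<T^{(k,l+1)}\}.$$
Splitting (4) according to the next step of the path gives
$$\mathbb P\{Y^\Gamma(t)=(k,l)\}=\{\bar\rho-\rho(k+1,l)\}|A|+\{\rho(k,l+1)-\bar\rho\}|B|. \tag{5}$$

Now consider the stage-wise product $H(s)=u_k(s)v_l(t-s)$ on $[0,t)$, set to zero elsewhere. By (2) and the product rule,
$$dH=B-A+(r_{2l}-r_{1k})H\,ds. \tag{6}$$
This identity includes the endpoints. The function $H$ jumps at $0$ only if $k=0$, and the jump is the atom of $B$. It jumps at $t$ only if $l=0$, and the jump is minus the atom of $A$.

Equation (2) and $0<t_1<t$ also give
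$$A[0,t_1]=\rho(k+1,l)|A|,\qquad B[0,t_1]=\rho(k,l+1)|B|,\qquad\int_0^{t_1}H\,ds=\bar\rho\int_0^tH\,ds.$$
Let $C=(r_{2l}-r_{1k})\int_0^tH\,ds$. Integrating (6) over $[0,t_1]$ and over $[0,t]$ yields, respectively,
$$H(t_1)=\rho(k,l+1)|B|-\rho(k+1,l)|A|+\bar\rho\,C,\qquad 0=|B|-|A|+C.$$
Eliminating $C$ shows that the right side of (5) equals $H(t_1)=u_k(t_1)v_l(t_2)$. This proves the case $m=2$.

**Step 4: induction on $m$.** Let $\Gamma'$ merge the first $m-1$ processes at the horizon $t'=t-t_m$. Given $\Gamma'=\gamma$, the position $j$ of $Y^\gamma$ along its path is a process that satisfies Assumption 2.2 and is independent of $Y_m$.

Apply the two-process construction to this process and $Y_m$, with horizons $t'$ and $t_m$ and a new uniform variable. Replace each vertex $(j,l)$ of the resulting path by $(\gamma_j,l)$. The construction is measurable, since each step depends on only finitely many steps of $\gamma$. Conditionally on $\gamma$, the merged state at time $t$ has the law of $(Y^\gamma(t'),Y_m(t_m))$. Averaging over $\Gamma'$ completes the induction. ∎

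*Proof of Proposition 2.4.* Multiplying $T_i^q$ and $t_i$ by $w_i$ reduces the claim to $w_i=1$. By Proposition 2.3, it suffices to prove validity for $Y^\gamma(t)$ with a fixed path $\gamma$.

Write $Y^\gamma(t)=\gamma_J$. Then $p^-(\gamma_j)=\mathbb P(T^{\gamma_j}\le t)=\mathbb P(J\ge j)$. The holding time at $\gamma_j$ is exponential, is independent of $T^{\gamma_j}$, and has mean at most the maximum appearing in $p^+(\gamma_j)$. Hence
$$p^+(\gamma_j)\ge\mathbb P(T^{\gamma_{j+1}}>t)=\mathbb P(J\le j).$$
Either tail probability of $J$, evaluated at $J$, is a valid p-value. ∎

## Appendix B. Proofs of Propositions 3.2 and 3.3

*Proof of Proposition 3.2.* Put $t_i=\tau_i(\theta_i)$. Let $N_i=X_i$ for $i\in\mathcal I$ and $N_i=n_i-X_i$ otherwise, so that $N_i\sim\mathrm{Bin}(n_i,1-e^{-t_i})$.

Take $r_{iq}=n_i-q$ for $q<n_i$ and $r_{iq}=1$ for $q\ge n_i$. Then $T_i^1,\dots,T_i^{n_i}$ have the law of the order statistics of $n_i$ standard exponential variables. We may therefore realize $N_i$ as $\min\{Y_i(t_i),n_i\}$.

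Moreover, $1-e^{-T_i^q}\sim\mathrm{Beta}(q,n_i-q+1)$ for $q\le n_i$. When $N_i=q$, the $\mathbb P^*$-law of $\tau_i(\theta_i^*)$ is thus the law of $T_i^q$.

Discard the coordinates with $w_i=0$. If none remain, then $p_g=1$. Otherwise, Assumption 3.1 gives
$$p_g\ge\mathbb P^*\Big\{\sum_iw_i\tau_i(\theta_i^*)\le\sum_iw_it_i\Big\}=p^-\{(N_i)_i\}\ge p^-\{(Y_i(t_i))_i\},$$
because $p^-$ is nonincreasing in each coordinate. Proposition 2.4 and (1) finish the proof. ∎

*Proof of Proposition 3.3.* In case 1, $\mathcal I=\{i:c_i>0\}$. Write $F_i=h_i^{-1}$. As a function of $s=\tau_i(x_i)$, the $i$th summand of $g(x)$ is $|c_i|\phi_i(s)$, where
$$\phi_i(s)=h_i(1-e^{-s})\quad(c_i>0),\qquad\phi_i(s)=-h_i(e^{-s})\quad(c_i<0).$$
These functions are the inverses of $z\mapsto-\log\{1-F_i(z)\}$ and $z\mapsto-\log F_i(-z)$, which are increasing and convex. Thus $\phi_i$ is increasing and concave, possibly with value $-\infty$ at zero.

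Let $w_i\ge0$ be the slope of a supporting line of $|c_i|\phi_i$ at $\tau_i(\theta_i)>0$. Then
$$g(x)-g(\theta)\le\sum_iw_i\{\tau_i(x_i)-\tau_i(\theta_i)\},$$
which implies Assumption 3.1. Since $-g$ has the same form, Proposition 3.2 applies to both limits.

In case 2, the denominator of $g(\theta^*)$ is almost surely positive. The event $g(\theta^*)\le\beta$ is therefore
$$\sum_{i\in\mathcal I}c_i\theta_i^*-\beta\sum_{i\notin\mathcal I}c_i\theta_i^*\le0.$$
Hence $p_g$ is the melded p-value for a linear combination whose true value is zero, and case 1 applies. The upper limit follows by treating $1/\beta$ in the same way.

Finally, with identity links the error probability is the finite sum
$$\sum_{\mathbf x}\mathbb P_\theta(\mathbf X=\mathbf x)\,\mathbb I\{\beta_L(\mathbf x)>g(\theta)\}.$$
This is lower semicontinuous on $[0,1]^m$, so the bound extends to the boundary. ∎

## Appendix C. Proof of Proposition 3.4

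For large $n$, apply Proposition 3.3 to $\mathrm{Bin}(n,\theta_i/n)$ counts and the estimand $x\mapsto g(nx)$. Up to an additive constant, this estimand has one of the forms covered there, and its true value is $\beta$. Denote its melded p-value at counts $\mathbf x$ by $p_n(\mathbf x)$.

For fixed $\mathbf x$, the beta confidence variables multiplied by $n$ converge in law to the gamma confidence variables. The portmanteau theorem for the closed set $[-\infty,\beta]$ gives $\limsup_np_n(\mathbf x)\le p_g(\mathbf x)$. Thus $p_g(\mathbf x)<\alpha$ implies $p_n(\mathbf x)<\alpha$ for all large $n$.

The binomial probabilities converge pointwise to the Poisson probabilities, so Fatou's lemma gives $\mathbb P(p_g<\alpha)\le\alpha$. The upper limit follows by replacing $g$ with $-g$, or with $1/g$ for a ratio.

For the last assertion, apply Proposition 2.4 with $r_{iq}=1$, $t_i=\theta_i$ and $w_i=c_i$. The stated quantile lies below $\beta$ only if $p^+(X_1,\dots,X_m)\le\alpha$. ∎

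## Appendix D. Proof of Proposition 4.1

Put $\sigma^2=\sum_ic_i^2\sigma_i^2/n_i$ and $\lambda_i=c_i^2\sigma_i^2/(n_i\sigma^2)$, so that $\sum_i\lambda_i=1$. The variables
$$Z=\frac{\sum_ic_i\bar X_i-\beta}{\sigma}\sim N(0,1),\qquad V_i=\frac{s_i^2}{\sigma_i^2}\sim\frac{\chi^2_{n_i-1}}{n_i-1}$$
are independent. Let $(Z^*,V_1^*,\dots,V_m^*)$ be an independent copy.

Write the $i$th Student variable as an independent standard normal variable divided by $\sqrt{V_i^*}$. Summing the normal variables conditionally on the $V_i^*$ shows that, under $\mathbb P^*$,
$$g(\theta^*)-\beta\ \overset d=\ \sigma(Z+DZ^*),\qquad D^2=\sum_i\lambda_i\frac{V_i}{V_i^*}.$$
If $Z\le0$, then $p_g\ge1/2$. If $Z>0$, then $2p_g=\mathbb P^*(D|Z^*|\ge Z)$.

The weighted arithmetic–geometric mean inequality gives $D\ge\prod_i(V_i/V_i^*)^{\lambda_i/2}$. Define
$$W=|Z|\prod_iV_i^{-\lambda_i/2},\qquad W^*=|Z^*|\prod_i(V_i^*)^{-\lambda_i/2}.$$
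These are independent and have the same continuous survival function $S_W$. On $\{Z>0\}$,
$$2p_g\ge\mathbb P^*(W^*\ge W)=S_W(W). \tag{7}$$
The variable $S_W(W)$ is uniform and independent of the sign of $Z$. Therefore
$$\mathbb P(p_g<\alpha)\le\mathbb P\{Z>0,\ S_W(W)<2\alpha\}=\alpha.$$

For $m\ge2$, the mean inequality is strict almost surely, and hence so is (7). Given $V_1,\dots,V_m$, both sides of (7) decrease continuously and strictly from one to zero as $Z$ runs over $(0,\infty)$. The left side therefore reaches $2\alpha$ at a strictly larger value of $Z$, which makes the error strictly less than $\alpha$.

As $\lambda_1\to1$, $p_g$ converges almost surely to a one-sample Student p-value, so the error tends to $\alpha$. The symmetry $Z\mapsto-Z$ gives the statements for the upper limit. ∎

## Appendix E. Proof of Proposition 5.1

Let $p_i=\mathbb P^*(L_i\le\theta_i)$ for $i\in\mathcal I$ and $p_i=\mathbb P^*(U_i\ge\theta_i)$ otherwise. Monotonicity of $g$ gives $p_g\ge p_1p_2$. The variables $p_1$ and $p_2$ are independent, and each is stochastically at least as large as a uniform variable. Hence
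$$\mathbb P(p_g<\alpha)\le\int_0^1\min(1,\alpha/u)\,du=\alpha\{1+\log(1/\alpha)\}.$$

For sharpness, take $n_1=n_2=n$ and let $\beta$ be the first median minus the second. Start from the uniform laws on $[-2,-1]\cup[3,4]$ for sample 1 and on $[-4,-3]\cup[1,2]$ for sample 2. Mix each with $N(0,1)$, giving the normal component weight $n^{-2}$. Both resulting laws have positive densities and median zero.

With probability at least $1-2/n$, no observation comes from a normal component. On this event, an observation from sample 1 is at most an observation from sample 2 only if the first is negative and the second is positive. Allowing for the events $L_1=-\infty$ and $U_2=\infty$, we obtain
$$p_g=\mathbb P^*(L_1\le U_2)\le p_1p_2+2^{1-n}.$$

Each $p_i$ is a $\mathrm{Bin}(n,1/2)$ tail probability evaluated at a $\mathrm{Bin}(n,1/2)$ count. The largest atom of this law tends to zero, so $(p_1,p_2)$ converges in law to a pair of independent uniform variables. Consequently $\mathbb P(p_g<\alpha)\to\alpha\{1+\log(1/\alpha)\}$. ∎

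## Appendix F. Proof of Proposition 5.2

Take $(c_1,c_2)=(1,N^{-2})$ and $(\theta_1,\theta_2)=(2.97,N^3)$, so that $\beta=N+2.97$ and $\bar c=1$. As $N\to\infty$, we have $c_2X_2=N+o_p(1)$ and $c_2^2X_2=o_p(1)$.

On the event $X_1=0$, the gamma law defining the upper limit has mean $N+1+o_p(1)$ and variance $1+o_p(1)$. Its shape parameter tends to infinity in probability, so its standardized quantiles converge to normal quantiles. With $\alpha=0.025$, the upper limit is
$$N+1+z_{0.975}+o_p(1),\qquad z_{0.975}<1.96.$$
This lies below $\beta$ with conditional probability tending to one. Since $\mathbb P(X_1=0)=e^{-2.97}>0.0513$, the error exceeds $0.051$ for all sufficiently large $N$. ∎
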